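# Permanent Nonergodicity and Failure of the Central Limit Theorem in the Hamiltonian Mean Field Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Hamiltonian Mean Field (HMF) model is not ergodic. For every number of rotors $N\ge100$ and every energy density $U\ge 20/N$, except finitely many values in $(3/4,3)$, the energy shell contains invariant tori of positive total measure. Fully magnetized water-bag data, normalized to the prescribed energy, also fall on these tori with positive probability, and then never relax. It follows that a sum of $n$ velocities taken at equidistant times has variance of order $n^2$, and that all its limit laws as $n\to\infty$ have bounded support, whatever the normalization. At fixed $N$ the attractor is therefore neither a Gaussian nor a $q$-Gaussian with $q>1$, in or out of equilibrium.

## Introduction

The validity of the Central Limit Theorem (CLT) along the trajectories of long-range Hamiltonian systems has been debated for almost twenty years. Pluchino, Rapisarda and Tsallis [1] examined the question numerically in the HMF model [2]. They reported nonergodicity and $q$-Gaussian attractors for velocity sums in the Quasi-Stationary States (QSS), and ergodicity and Gaussian attractors at equilibrium. Figueiredo, Rocha Filho and Amato [3] concluded from further simulations that the only attractor is the Gaussian and that ergodicity is recovered at long times; see also [4]. Such fits are known to be delicate [5].

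The rigorous results concern finite times. The Vlasov equation describes the limit $N\to\infty$ on bounded time intervals [6], and stable Vlasov states survive at least up to times of order $N^{1/8}$ [7]. The regular orbits discussed in [8] belong to the single-particle dynamics in that limit. The ergodicity breaking of [9] comes from gaps in the phase space of a model with an additional interaction.

Infinite times are the domain of Kolmogorov–Arnold–Moser (KAM) theory. It has been applied to the Fermi–Pasta–Ulam chain at low energy [10] and to infinite systems of weakly interacting particles [11]. For the HMF model, the classical theorem gives tori when $U$ exceeds a threshold that depends on $N$. To our knowledge, nonergodicity has not been proved at a fixed $U$ for large $N$.

Here we prove it in a range that contains all the sizes and energies simulated in [1]. We start from a rotobreather, a type of motion familiar from rotor chains [12], in which one rotor carries almost all the energy and the others form a cluster. The $N-2$ internal frequencies of the cluster coincide, and its quartic normal form is not a function of actions alone, so KAM theory does not apply directly. We remove the resonance by detaching the rotors one at a time, with widely separated amplitudes. The use of a hierarchy of scales in degenerate problems goes back to Arnold [13]. The new ingredient is an exact recursion for the normal form, which controls stability and twist for every cluster size.

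## Analytical results

The HMF Hamiltonian and magnetization are
$$
H=\sum_{j=1}^N\frac{p_j^2}{2}+\frac1{2N}\sum_{i,j=1}^N[1-\cos(\theta_i-\theta_j)],\qquad M=\frac1N\Big|\sum_je^{i\theta_j}\Big| .
$$
We put $E=NU$ and work on the shell $\Sigma=\{H=E,\ \sum p_j=0\}$, modulo global rotations. We consider two laws for the initial data.

- *Equilibrium* is the microcanonical measure on $\Sigma$.
- For *M1 data* all $\theta_j=0$. The momenta are drawn independently from a uniform law, then shifted and rescaled so that the point lies on $\Sigma$. This law has a positive density on the sphere $\Sigma\cap\{\theta=0\}$.

For a transient $t_0\geq0$ and an interval $\delta>0$, let
$$
Y_j(n)=\sum_{i=1}^np_j(t_0+i\delta).
$$
Up to centering and scale, this is the time-averaged velocity studied in [1,3]. Its law does not depend on $j$, and is what a histogram over rotors and realizations samples. The $q$-Gaussians fitted in [1] are proportional to $[1+(q-1)\beta x^2]^{-1/(q-1)}$ with $q>1$, so their support is the whole line.

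We shall prove two statements.

**Theorem 1 (nonergodicity).** *Let $N\ge100$. There is a finite set $\mathcal E_N\subset(3/4,3)$ such that, for $U\ge20/N$ and $U\notin\mathcal E_N$, the shell $\Sigma$ contains a family of invariant $(N-1)$-dimensional tori with these properties:*

*(i) their union has positive probability, both at equilibrium and for M1 data;*

*(ii) on them, at all times, $M>1-3/N$, $p_N>\sqrt E$, and $p_j<0$ for $j<N$.*

**Theorem 2 (central limit behavior).** *Take $N,U$ as in Theorem 1, either initial law, and any $t_0,\delta$. Then $\inf_n n^{-2}\operatorname{Var}Y_j(n)>0$. For arbitrary constants $\bar y_n$ and $\sigma_n>0$, every subsequential limit in law of $(Y_j(n)-\bar y_n)/\sigma_n$ has bounded support. At equilibrium, the standardized sum converges almost surely to a bounded, nonconstant variable.*

We first study the normal form of a cluster of $m$ rotors, from $m=4$ upward, and then return to the full model.

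### Notation and two standard tools

Let $V_m=\{z\in\mathbb C^m:\sum z_j=0\}$, and let $\Pi$ be the orthogonal projection onto it. Hamilton's equations on $V_m$ are $i\dot z=\Pi\,\partial H/\partial\bar z$. Define
$$
I=\sum|z_j|^2,\qquad A=\sum|z_j|^4,\qquad Q=\sum z_j^2,\qquad K_{c,b}=A+c|Q|^2+bI^2 .
$$

The first tool is the Birkhoff normal form. Consider
$$
\omega I+\sum_j(\alpha z_j^3+\beta z_j^2\bar z_j+\text{c.c.})+G_4+O(|z|^5),
$$
with $\omega\neq0$ and $G_4$ quartic. The coefficients may be periodic in time with frequency $\Omega$, provided none of $\omega,2\omega,3\omega,4\omega$ is a multiple of $\Omega$. Lie transformations reduce this to $\omega I+Z+O(|z|^5)$, where
$$
Z=\langle G_4\rangle-\lambda_3\Big(A-\frac{|Q|^2}m\Big)-\lambda_1\Big(3A+\frac{|Q|^2}m-\frac{4I^2}m\Big),\tag{1}
$$
$$
\lambda_3=\sum_l\frac{9|\alpha_l|^2}{3\omega-l\Omega},\qquad \lambda_1=\sum_l\frac{|\beta_l|^2}{\omega-l\Omega}.
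$$
Here $\alpha_l,\beta_l$ are Fourier coefficients, and $\langle\cdot\rangle$ averages over time and over the common phase of the $z_j$.

Indeed, a cubic component $F$ that oscillates as $e^{-i\varpi t}$ along the linear flow contributes, together with its conjugate, $-(|\Pi\partial_zF|^2-|\Pi\partial_{\bar z}F|^2)/\varpi$. Formula (1) then follows from
$$
|\Pi(z_j^2)_j|^2=A-|Q|^2/m,\qquad |\Pi(|z_j|^2)_j|^2=A-I^2/m .
$$
The transformations commute with permutations and with the reversal $(t,z)\mapsto(-t,\bar z)$ when the Hamiltonian has these symmetries. In the autonomous case they can be continued to any order, since all divisors are nonzero multiples of $\omega$.

The second tool is the KAM theorem, with a threshold that does not depend on the size of the frequencies.

**Lemma 1.** *Let $\mathcal A$ be a nondegenerate quadratic form on $\mathbb R^{N-1}$, and let $s>0$. There is $\eta_0>0$ with the following property. For any vector $\varpi$, and any real-analytic $F$ with $|F|\le\eta_0$ on $\{|\mathrm{Im}\,\vartheta|<s,\ |J|<1\}$, the Hamiltonian $\varpi\cdot J+\mathcal A(J)+F(\vartheta,J)$ has invariant tori of positive total measure. They are graphs over the angles, and they meet $\{\vartheta=0\}$ in a set of positive $(N-1)$-dimensional measure.*

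*Proof.* Theorem A of [14] treats linear Hamiltonians whose frequencies are parameters in a Diophantine set, with a perturbation $P$ analytic on an action domain of radius $r$. Fix the Diophantine constants and the analyticity widths. The theorem says that if $|P|/r$ is small, there is a Lipschitz family of invariant tori. The torus embeddings and the parameter shift deviate from the unperturbed ones by $O(|P|/r)$, in the sup and Lipschitz norms. No constant depends on the location of the frequency domain.

We apply it to the expansions about the points $|J|<1/2$, with $r=\sqrt{\eta_0}$, so that $|P|=O(\eta_0)$. The usual estimate of the resonant strips is uniform in $\varpi$. Hence the Diophantine constants can be fixed so that the corresponding set $\mathcal C$ of actions has positive measure for every $\varpi$.

The tori are then parametrized by $\mathbb T^{N-1}\times\mathcal C$, through a map that differs from the identity by $O(\sqrt{\eta_0})$ in Lipschitz norm. This map is bi-Lipschitz, so its image has positive measure. By the contraction principle, each torus meets $\{\vartheta=0\}$ in one point, which is a bi-Lipschitz function of $J\in\mathcal C$. ∎

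We shall use Lemma 1 only once, at the end. The induction carries the following property instead.

**Definition.** A function $K$ on $V_m$ *admits the twist* $\mathcal A$, a quadratic form in $m-1$ variables, if there is $s>0$ such that the following holds. For every $\eta>0$ there are $r>0$ and a bounded real-analytic symplectic chart $z=\Phi(\vartheta,J)$, with $\vartheta\in\mathbb T^{m-1}$, defined for $|\mathrm{Im}\,\vartheta|<s$ and $|J|<r$, such that:

- $K\circ\Phi=(\text{affine function of }J)+\mathcal A(J)+F$, with $|F|\le\eta r^2$;
- $I\circ\Phi=\text{const}+J_1$;
- $\Phi(0,J)$ is a real vector for real $J$.

As usual, $z$ and $\bar z$ are continued analytically as independent variables.

### From $m$ rotors to $m-1$

Let $m=k+1\ge4$ and $c\ge0$. Put
$$
D=k(k+1),\quad d=(k-2)(k+1),\quad g=1+cD,\quad h=d+g,\quad e=d+2g,
$$
$$
\rho=\sqrt{de},\qquad C=h/\rho,\qquad S=g/\rho,\qquad W=2C^2+2CS+S^2 .
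$$
Note that $g\ge1$, $d\ge4$ and $C^2-S^2=1$.

**Lemma 2.** *Near the circle $e^{-i\psi}(k,-1,\dots,-1)$ there are canonical coordinates $(\psi,I,v)$, with $v\in V_k$, in which*
$$
K_{c,b}=\Big(\frac{h+2}D+b\Big)I^2-\frac{2\rho}DI\nu+a'K_{c',b'}(v)+O(|v|^5),\qquad\nu=|v|^2.\tag{2}
$$
*The coefficients are*
$$
\begin{aligned}
a'&=1+\tfrac32S^2+3W/d,\\
Da'c'&=g-1-\tfrac12(d+3)S^2+\frac{2C^2+2CS-S^2}{k-2},\\
Da'b'&=h-2-(d+3)S^2-\frac{2(2C+S)^2}{k-2}.
\end{aligned}\tag{3}
$$
*Moreover $a'>1$ and $c'>0$. Points with $\psi=0$ and real $v$ are real vectors.*

*Proof.* Write
$$
z=e^{-i\psi}(k\sigma,\ w_1-\sigma,\dots,w_k-\sigma),\qquad w\in V_k,\qquad \sigma^2=(I-|w|^2)/D .
$$
These coordinates are canonical, and substitution gives exactly
$$
K_{c,b}=bI^2+(h+2)D\sigma^4+\sigma^2\big[4|w|^2+2g\,\mathrm{Re}\,Q(w)\big]-4\sigma\sum|w_j|^2\mathrm{Re}\,w_j+A(w)+c|Q(w)|^2 .
$$
By homogeneity it suffices to compute at $I=D$. The generating functions at other values of $I$ are obtained by scaling, and their flows preserve $I$.

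The quadratic part is $-2(d|\mathrm{Re}\,w|^2+e|\mathrm{Im}\,w|^2)$. The canonical change $\mathrm{Re}\,w=\ell\,\mathrm{Re}\,v$, $\mathrm{Im}\,w=\ell^{-1}\mathrm{Im}\,v$, with $\ell^2=\rho/d=C+S$, turns it into $-2\rho\nu$.

The cubic part then has $\alpha=-\ell S$ and $\beta=-\ell(2C+S)$. Thus, in (1) on $V_k$,
$$
\lambda_3=-\frac{3S^2}{2d},\qquad\lambda_1=-\frac{(2C+S)^2}{2d}.
$$
The quartic part is
$$
A(w)+c|Q(w)|^2+D^{-1}\big[(h-2)|w|^4-2g|w|^2\mathrm{Re}\,Q(w)\big].
$$
We have $|w_j|^2=C|v_j|^2+S\,\mathrm{Re}\,v_j^2$, $\ \mathrm{Re}\,w_j^2=C\,\mathrm{Re}\,v_j^2+S|v_j|^2$ and $\mathrm{Im}\,w_j^2=\mathrm{Im}\,v_j^2$. With $A$ and $Q$ evaluated at $v$ on the right-hand sides, the averages are
$$
\begin{aligned}
\langle A(w)\rangle&=(1+\tfrac32S^2)A,&\langle|Q(w)|^2\rangle&=(1+\tfrac12S^2)|Q|^2+S^2\nu^2,\\
\langle|w|^4\rangle&=C^2\nu^2+\tfrac12S^2|Q|^2,&\langle|w|^2\mathrm{Re}\,Q(w)\rangle&=CS(\nu^2+\tfrac12|Q|^2).
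\end{aligned}
$$
Inserting these in (1) and using $gC=hS$ gives (3). All the changes of coordinates respect the reversal, so they preserve real points.

Finally, $g-1-(d+3)g^2/(2de)$ is increasing in $g$, because $\partial_g(g^2/e)\le1/2$. It is therefore at least its value at $g=1$, which is at least $-1/d$. The last term of $Da'c'$ is at least $2/(k-2)>1/d$, so $c'>0$. ∎

Thus the family $K_{c,b}$ with $c\ge0$ reproduces itself. Guided by (2), we define quadratic forms in the variables $(I_m,\dots,I_3)$ by
$$
\mathcal Q_3(c,b)=(\tfrac12+c+b)I_3^2,\qquad
\mathcal Q_m(c,b)=\Big(\frac{h+2}D+b\Big)I_m^2-\frac{2\rho}DI_mI_k+a'\mathcal Q_k(c',b').\tag{4}
$$

**Proposition 1.** *For $m\ge4$, $c\ge0$ and any $b$, the function $K_{c,b}$ on $V_m$ admits the twist*
$$
\mathcal Q_m(c,b)(J_1,\dots,J_{m-2})+\kappa J_{m-1}^2
$$
*for some $\kappa\ne0$.*

### The case $m=4$

Here $v\in V_3$. With $\mathbf u=(1,e^{2\pi i/3},e^{-2\pi i/3})/\sqrt3$, write
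$$
v=z_+\mathbf u+z_-\bar{\mathbf u},\qquad z_\pm=\sqrt{(\nu\pm L)/2}\;e^{-i(\psi'\pm\chi)} .
$$
The pairs $(\psi',\nu)$ and $(\chi,L)$ are canonical, and $v$ is real if $\psi'=L=0$. On $V_3$ one has $A=\nu^2/3+|Q|^2/6$ and $|Q|^2=\nu^2-L^2$. Hence
$$
K_{c',b'}=(\tfrac12+c'+b')\nu^2-(\tfrac16+c')L^2 .
$$
This is integrable, but real vectors lie on the resonance $L=0$. Since M1 data will correspond to real vectors, we must go to higher order.

Continue the normal form (2). At $I=D$, its term of degree $2j$ has the form $\nu^jF_j(L/\nu,\chi)$. The function $F_j$ is analytic, and it is even in its first argument by reversibility.

*Claim: $F_j(0,\chi)$ is nonconstant for some $j\ge3$.*

Fix $I$ and reduce by the common phase. The surface $z_3=z_4$ is invariant, and near $v=0$ it is filled by periodic orbits. Let $\mathcal M$ be the $2\times2$ monodromy matrix transverse to this surface. Its trace is analytic along the family of orbits, up to and including $v=0$.

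Suppose the claim is false. In each truncated normal form, all orbits with $L=0$ and a given $\nu$ are then periodic with the same period. So $\partial_\chi$ is a transverse eigenvector of the monodromy with eigenvalue 1, and the transverse trace is 2. Truncating at degree $2j$ changes the trace by $O(|v|^{2j-1})$. Thus $\operatorname{tr}\mathcal M-2$ vanishes to all orders at $v=0$, and hence along the whole family.

To contradict this, use the orthonormal coordinates
$$
z=\tfrac12\zeta_1(1,1,-1,-1)+\tfrac1{\sqrt2}\zeta_2(1,-1,0,0)+\tfrac1{\sqrt2}\zeta_3(0,0,1,-1).
$$
Then $Q=\zeta_1^2+\zeta_2^2+\zeta_3^2$ and
$$
A=\tfrac14|\zeta_1|^4+\tfrac12(|\zeta_2|^4+|\zeta_3|^4)+|\zeta_1|^2(|\zeta_2|^2+|\zeta_3|^2)+\tfrac12\mathrm{Re}\,[\bar\zeta_1^2(\zeta_2^2+\zeta_3^2)].
$$
Take $I=1$, and fix the phase by $\zeta_2>0$. On the surface $\zeta_3=0$, with $\zeta_1=\sqrt\xi e^{i\gamma}$, the Hamiltonian equals a constant plus
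$$
\tfrac12\xi-\tfrac34\xi^2-(1+4c)\xi(1-\xi)\sin^2\gamma .
$$
This expression is positive on two lobes contained in $\{\xi<2/3,\ \sin^2\gamma<1/2\}$. The lobe around $\gamma=0$ has a single critical point, $\xi=1/3$, $\gamma=0$, which is $v=0$. Our family of orbits fills this lobe, whose boundary is a loop homoclinic to the saddle $\zeta_1=0$.

At the saddle, the transverse quadratic Hamiltonian is $-|\zeta_3|^2-4c(\mathrm{Im}\,\zeta_3)^2$, which is definite. Near the saddle, transverse solutions therefore turn in a fixed direction at a speed bounded below. As the orbits approach the loop, the time per period spent there diverges, while the time spent elsewhere stays bounded. Hence the transverse rotation number per period diverges.

But the rotation number is continuous along the family, and it is a multiple of $2\pi$ whenever $\operatorname{tr}\mathcal M=2$. It would have to be constant. This proves the claim.

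Let $j$ be the first index given by the claim, and scale
$$
I=D+\varepsilon^j\tilde I,\qquad\nu=\varepsilon^2+\varepsilon^j\tilde\nu,\qquad L=\varepsilon^j\tilde L .
$$
Since $j\ge3$, up to an affine function of $(\tilde I,\tilde\nu)$ we have
$$
K_{c,b}=\varepsilon^{2j}\Big[\mathcal Q_4(c,b)(\tilde I,\tilde\nu)-a'(\tfrac16+c')\tilde L^2+F_j(0,\chi)+O(\varepsilon)\Big],
$$
uniformly on bounded complex domains.

The terms in $(\chi,\tilde L)$ describe a pendulum with a nonconstant periodic potential. Its librations around a maximum of $F_j(0,\cdot)$ have a period that diverges at the separatrix, so their frequency is not constant. Choose a libration at which the second derivative $2\kappa$ of the energy with respect to the action is nonzero. Introduce action-angle variables near it, measuring the angle from a turning point $\tilde L=0$. This fixes $s$ and $\kappa$.

On an action interval of radius $r_0$, the cubic Taylor remainder is $O(r_0^3)$. Given $\eta$, choose first $r_0$ and then $\varepsilon$ small. The resulting chart, with $r=\varepsilon^jr_0$, has the three required properties. This proves Proposition 1 for $m=4$.

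### The case $m>4$

By Lemma 2, $c'>0$, so the induction hypothesis applies to $K_{c',b'}$ on $V_k$. Take a chart $\Phi'$ for it, with radius $r'$ and tolerance $\eta/(2a')$. In (2), put
$$
I=D+\varepsilon^2\tilde I,\qquad v=\varepsilon\Phi'(\vartheta',J'),\qquad|\tilde I|<r' .
$$
The new angles are $(\psi,\vartheta')$, the new actions are $J=\varepsilon^2(\tilde I,J')$, and $r=\varepsilon^2r'$.

Since $\nu=\text{const}+\varepsilon^2J_1'$, the quadratic terms in $J$ are exactly those of (4), together with $a'\kappa J_{m-1}^2$. The error is at most $\frac12\eta r^2+O(\varepsilon^5)$, which is below $\eta r^2$ for small $\varepsilon$. The other two properties are inherited. This completes the proof of Proposition 1. ∎

### Nondegeneracy of the twist

**Proposition 2.** *Let $c\ge0$. The form $\mathcal Q_m(c,b)$ is nondegenerate in each of two cases:*

*(a) $m\ge4$ and $b\ge-4/[m(m-1)]$, when it is positive definite;*

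*(b) $m\ge99$ and $b+c\le-2/m$.*

*Proof.* Adding the formulas (3) gives the identity
$$
Da'\Big(b'+c'+\frac1k\Big)=e+k-2-\tfrac32k(k-2)S^2.\tag{5}
$$

(a) The form increases with $b$, so we take $b=-4/D$. The first coefficient in (4) is then $(h-2)/D>0$. Completing the square leaves $a'\mathcal Q_k(c',b'')$, where
$$
Da'b''=Da'b'-\frac{\rho^2}{h-2}.
$$

If $k=3$, then $\rho^2/(h-2)=8$ and $S^2\le g/8$. By (5),
$$
12a'(\tfrac13+c'+b'')=2g-3-\tfrac92S^2>-2>-2a' .
$$
Hence $\frac12+c'+b''>0$, as required.

If $k\ge4$, it suffices by induction to show that $b''\ge-4/[k(k-1)]$. Since
$$
de-(d+3)(h-2)=(d-3)(g-1)+3>0,
$$
we have $(d+3)S^2\le g^2/(h-2)$. Using $\rho^2=h^2-g^2$, we obtain
$$
Da'b''\ge-4-\frac4{h-2}-\frac{2(2C+S)^2}{k-2}.
$$
We need the right-hand side to be at least $-4a'(k+1)/(k-1)$. Multiply by $(k-1)(k-2)$, and use
$$
h-2\ge(k-1)(k-2),\qquad(2C+S)^2\le4+4S+9S^2,\qquad W\ge2+3S^2 .
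$$
It then suffices that
$$
(k-1)(8S+18S^2)\le12+6(d+6)S^2 .
$$
This follows from $8(k-1)S\le12+\frac43(k-1)^2S^2$ and $\frac43(k-1)^2+18(k-1)\le6(d+6)$.

(b) The restriction of $\mathcal Q_m$ to $I_m=0$ does not depend on $b$, so it is positive definite by (a). It is therefore enough to find one vector on which $\mathcal Q_m$ is negative.

Write $\mathcal Q_m(c,b)=(b+c+1/m)I_m^2+\mathcal P_m(c)$. Then $\mathcal P_3=I_3^2/6$, and (4) and (5) give
$$
\mathcal P_m(c)\le\frac1D\big[(k-1)^2I_m^2-2\rho I_mI_k+(e+k-2)I_k^2\big]+a'\mathcal P_k(c').
$$
Choose $I_k=(k-1)^2I_m/\rho$. Since $e\ge k(k-1)$, the bracket equals
$$
\Big[k-2-\frac{e(k-3)}{(k-1)^2}\Big]I_k^2\le\frac{2I_k^2}{k-1}.
$$
To bound $a'$, put $x=2g/e\in[2/(d+2),1)$. Then
$$
\frac{a'd}e=1-x+\tfrac38x^2+\frac3d\big(2-x+\tfrac14x^2\big).
$$
This decreases in $x$, and at $x=2/(d+2)$ it equals $1+4/d-x/(4d)$. Hence $a'/\rho^2\le(1+4/d)/d^2$.

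Let $t_m=(m-2)/[m(m-1)]$, so that $t_m/t_k=(k-1)^2/d$ and $t_m=(k-1)/D$. By induction, these bounds give a vector with $I_m=1$ and $\mathcal P_m(c)\le\pi_mt_m^2$, where
$$
\pi_3=6,\qquad\pi_{k+1}=\Big(1+\frac4{(k-2)(k+1)}\Big)\pi_k+\frac2{k-2}.
$$
Thus $\pi_4=14$ and $\pi_5=20.6$. The product of the factors with $k\ge5$ is at most $\exp(47/45)<3$. Therefore
$$
\pi_m\le3(21+2\ln m)<m\qquad\text{for }m\ge99 .
$$
On this vector $\mathcal P_m<1/m$, and so $\mathcal Q_m<b+c+2/m\le0$. ∎

### $N\ge100$ and $U\ge20/N$

We now prove Theorem 1. Let $m=N-1$ and $\mu=m/N$. Write
$$
\theta_j=X+x_j,\quad p_j=y_j-P/m\quad(j\le m),\qquad\theta_N=X+\varphi,\quad p_N=P,
$$
with $\sum x_j=\sum y_j=0$. Then $H=P^2/(2\mu)+\mu(1-\cos\varphi)+G$, where
$$
G=\frac12\sum(y_j^2+Bx_j^2)+\frac{\sin\varphi}{6N}\sum x_j^3-\frac1{24}\Big[B\sum x_j^4+\frac3N\Big(\sum x_j^2\Big)^2\Big]+O(|x|^5)
$$
and $B=\mu+N^{-1}\cos\varphi$.

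The solution $x=y=0$ is a rotating pendulum. Its angular velocity $u(\varphi)$ satisfies $2E-4\le\mu u^2\le2E$. Hence $u\ge6$, its frequency is $\Omega\ge6$, and its period is $T\le\pi/3$.

Near this orbit we solve $H=E$ for $P$, and use as time the variable $\tau$ defined by $d\varphi=u(\varphi)\,d\tau$, with $\tau=0$ at $\varphi=0$. On the shell, $(x,y)$ then obeys the $T$-periodic Hamiltonian
$$
G+\frac{G^2}{2\mu u^2}+O(G^3).\tag{6}
$$

*The linear part.* We look for a periodic solution of $R'+R^2+B=0$ of the form $R=-i\sqrt\mu+R_1$. The equation becomes
$$
R_1'-2i\sqrt\mu\,R_1=-R_1^2-N^{-1}\cos\varphi .
$$
On $T$-periodic functions, the inverse of the operator on the left has sup norm at most $T/[2\sin(\sqrt\mu\,T)]\le0.61$. By contraction there is a unique solution with $|R_1|\le1/N$. Uniqueness gives $R(-\tau)=-\bar R(\tau)$. Put
$$
\Lambda=-\mathrm{Im}\,R\in[0.9849,\,1.01],\qquad\omega=\langle\Lambda\rangle,\qquad f=\frac i{\sqrt{2\Lambda}}\exp\Big(i\int_0^\tau(\omega-\Lambda)\Big).
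$$
Then $fe^{-i\omega\tau}$ has logarithmic derivative $R$. So the periodic canonical change
$$
x=fz+\text{c.c.},\qquad y=Rfz+\text{c.c.}
$$
turns the quadratic Hamiltonian into $\omega I$.

The symmetry $(\tau,x,y)\mapsto(-\tau,-x,y)$ becomes $(\tau,z)\mapsto(-\tau,\bar z)$. In particular, at $\tau=0$ a real $z$ corresponds to $x=0$, that is, to M1 data.

*The quartic normal form.* Since $4\omega<\Omega$, formula (1) applies, with
$$
\alpha=\frac{f^3\sin\varphi}{6N},\qquad\beta=\frac{f|f|^2\sin\varphi}{2N}.
$$
All divisors in $\lambda_1,\lambda_3$ have modulus at least $\omega$. Parseval's identity therefore gives $16|\lambda_1|,\,16|\lambda_3|\le N^{-2}$.

The quadratic part of $G$, which enters (6) through its square, is
$$
\Gamma I+\mathrm{Re}\,[f^2(R^2+B)Q],\qquad\Gamma=\frac{|R|^2+B}{2\Lambda}.
$$
Averaging gives $Z=-\frac a{16}K_{c,b}$, with
$$
\begin{aligned}
a&=\langle B\Lambda^{-2}\rangle+16(\lambda_3+3\lambda_1),\\
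ac&=\frac{\langle\Lambda^{-2}\rangle}N-\Big\langle\frac{|R^2+B|^2}{\mu u^2\Lambda^2}\Big\rangle+\frac{16(\lambda_1-\lambda_3)}m,\\
ab&=\frac{2\langle\Lambda^{-2}\rangle}N-8\Big\langle\frac{\Gamma^2}{\mu u^2}\Big\rangle-\frac{64\lambda_1}m .
\end{aligned}
$$
For $N\ge100$ we have
$$
0.98\le\Lambda^{-2}\le1.031,\quad0.98\le B\le1,\quad|R^2+B|\le3.01/N,\quad0.98\le\Gamma^2\le1.06 .
$$
Together with $36\le\mu u^2\le 2E$, these give
$$
0.95\le a\le1.04,\qquad0.97\le Nac\le1.04,\qquad Nab\le2.07-3.92/U .
$$
In particular $c>0$. There are three ranges of energy.

- If $U\le3/4$, then $Na(b+c)\le-2.11$. Hence $m(b+c)<-2$, and Proposition 2(b) applies.
- If $U\ge3$, then $\mu u^2\ge2E-4$ gives $Nab\ge1.95-4.3/U>0$, and Proposition 2(a) applies.
- On $[3/4,3]$, the functions $a,b,c$ are analytic in $U$, by the implicit function theorem applied to $R$ after rescaling the period. So $\det\mathcal Q_m(c,b)$ is analytic, and it is nonzero at both endpoints. We define $\mathcal E_N$ as its finite set of zeros.

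*The tori.* Let $U\notin\mathcal E_N$. By Proposition 1, $Z$ admits a nondegenerate twist $\mathcal A$. Take a chart $\Phi$ with tolerance $\eta$ and radius $r$, and put $z=\varepsilon\Phi(\vartheta,rJ)$ in the normalized Hamiltonian.

Rescale time by the factor $\varepsilon^2r$, and introduce the angle $\vartheta_0=\Omega\tau$ with a conjugate action $J_0$. Up to a constant, this gives the autonomous Hamiltonian
$$
\mathcal H=\Omega_*\Big(J_0+\frac\omega\Omega J_1\Big)+\varpi\cdot J+\mathcal A(J)+F,\qquad\Omega_*=\frac\Omega{\varepsilon^2r}.
$$
Here $\varpi$ does not depend on $\varepsilon$. Also $|F|\le\eta+O(\varepsilon)$ for $|J|<1$, on a complex strip whose width is independent of $\eta$ and $\varepsilon$.

For small $\varepsilon$ and $|J_0|<1$, the Hamiltonian $\mathcal H+(\mathcal H/\Omega_*)^2$ has the same orbits as $\mathcal H$. It equals a linear function of the actions plus
$$
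\mathcal A(J)+\Big(J_0+\frac\omega\Omega J_1\Big)^2+F+O(\varepsilon^2).
$$
The quadratic form here is fixed and nondegenerate in $N-1$ variables. Choosing first $\eta$ and then $\varepsilon$ small, we can apply Lemma 1.

Forgetting $J_0$, we obtain invariant tori of (6), and hence of the HMF flow on $\Sigma$. By Fubini's theorem they have positive measure in $(\varphi,x,y)$. The microcanonical density in these variables is proportional to $1/P$, so their equilibrium probability is positive.

They also meet $\{\vartheta_0=0,\ \vartheta=0\}$ in a set of $J$ of positive measure. On this section $z$ is real, so $\varphi=0$ and $x=0$. The section is immersed in the M1 sphere and has the same dimension, $N-2$. Hence the probability for M1 data is positive too. This proves (i).

On the tori, $x$ and $y$ are $O(\varepsilon)$ at all times, and $P=\mu u+O(\varepsilon^2)$. Since $\mu^2u^2\ge\mu(2E-4)>1.7E$, property (ii) holds for small $\varepsilon$. ∎

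### The limit $n\to\infty$

We finally prove Theorem 2. Both initial laws are invariant under permutations of the rotors. By Theorem 1 there is $\epsilon_0>0$ such that each of the events
$$
\{Y_j(n)\ge n\sqrt E\ \text{ for all }n\},\qquad\{Y_j(n)\le0\ \text{ for all }n\}
$$
has probability at least $\epsilon_0$. The first occurs when rotor $j$ is the fast one, and the second when another rotor is. Comparing two independent copies gives $\operatorname{Var}Y_j(n)\ge\epsilon_0^2En^2$.

Suppose $(Y_j(n)-\bar y_n)/\sigma_n$ converges in law along a subsequence. By tightness there is $L_0$ such that its modulus exceeds $L_0$ with probability less than $\epsilon_0$. Both events then contain points where the modulus is at most $L_0$, which forces $n\sqrt E\le2L_0\sigma_n$.

Energy conservation gives $|Y_j(n)|\le n\sqrt{2E}$. The normalized variable therefore takes all its values in an interval of length at most $4\sqrt2L_0$. Its limit law has bounded support.

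At equilibrium, Birkhoff's theorem shows that $Y_j(n)/n$ converges almost surely, and in $L^2$, to a bounded variable. The variance bound shows that this variable is not constant. The standardized sum converges to its standardization. ∎

## Conclusions

We have proved that, for all $N\ge100$ and $20/N\le U\le3/4$, and for all but finitely many larger $U$:

(i) the HMF model is not ergodic, since the time average of a velocity differs from its zero microcanonical mean with positive probability;

(ii) M1 data fail to relax with positive probability, and then keep $M>1-3/N$ forever;

(iii) the standard CLT fails for velocity sums, and no normalization produces a Gaussian or a $q$-Gaussian with $q>1$ as $n\to\infty$.

The nonergodicity that [1] observed numerically during a transient is thus a permanent property of the finite system, and it is present at equilibrium as well. For the law over initial data at fixed $N$, neither the $q$-Gaussian attractor proposed in [1] nor the Gaussian one proposed in [3] is the long-time limit.

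These results have limits. The proof gives no quantitative lower bound on the probability of the tori, which we expect to be extremely small for large $N$. They are not the typical QSS: for M1 data they require $N-1$ of the momenta to be nearly equal, and they rely on the rescaling to the prescribed energy. The theorems do not determine the histograms seen at finite $n$ during a QSS plateau, or the limit in which $N\to\infty$ first. They are also compatible with a Gaussian CLT conditioned on a chaotic component. Estimating the measure of the regular component, and treating the energies in $\mathcal E_N$, remain open problems.
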